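\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{mydef}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nonzero backgrounds in the massive Thirring model]{Nonlinear stability and instability on nonzero backgrounds in the massive Thirring model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide the orbital stability of every solitary wave on a nonzero background in the massive Thirring model. Such a wave is stable if and only if it is slower than light and has exponential tails. In particular, all algebraic dark solitons are unstable. We also prove that a family of finite-gap solutions with a smooth spectral curve is stable up to modulation if and only if its Lax spectrum is real. The stability bounds are linear in the size of the perturbation, uniform in time, and valid in $L^2$. They come from a conservation law whose density is a sum of two squares.
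\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Dirac equation of Thirring \cite{Thirring}, known as the massive Thirring model (MTM), reads in laboratory coordinates
\begin{equation}\label{mtm}
\left\{\begin{array}{l}
i(u_t+u_x)+v+|v|^2u=0,\\
i(v_t-v_x)+u+|u|^2v=0.
\end{array}\right.
\end{equation}
We put $q=(u,v)$, $x_\pm=(t\pm x)/2$ and $\partial_\pm=\partial/\partial x_\pm=\partial_t\pm\partial_x$. The system is integrable \cite{M,KM}. It is the compatibility condition for
\begin{equation}\label{lax}
\partial_+\psi=B_+\psi,\qquad \partial_-\psi=B_-\psi,
\end{equation}
where
\begin{equation}\label{B}
B_+=\frac i2\begin{pmatrix}-\zeta-|v|^2&2\bar v\\-2\zeta v&\zeta+|v|^2\end{pmatrix},\qquad
B_-=\frac i2\begin{pmatrix}-\zeta^{-1}-|u|^2&-2\zeta^{-1}\bar u\\2u&\zeta^{-1}+|u|^2\end{pmatrix}.
\end{equation}
This is the Lax pair of \cite{PS}, conjugated by $\diag(1,-\lambda)$ and written in the variable $\zeta=-\lambda^2$.

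Much is known about solutions that decay in space. Dirac solitons are orbitally stable in $H^1$ \cite{PSh} and in $L^2$ \cite{CPS}. Pelinovsky and Saalmann \cite{PS} constructed the inverse scattering transform, and He, Liu and Qu \cite{HLQ} proved soliton resolution for generic data in weighted spaces.

The MTM also has solitary waves on a nonzero background \cite{BG}, as well as periodic and quasi-periodic finite-gap solutions \cite{Date,EGH}. The stability of these solitary waves is the last open question of \cite{PS}. As far as we know, all progress on it has been spectral. Cui and Pelinovsky \cite{CP} combined analysis and numerics to find the spectrally stable standing waves with $|u|=|v|$. Zhao and Pelinovsky \cite{ZP} classified the spectrally stable plane waves and showed that each of them carries two algebraic dark solitons.

There are two obstacles to a nonlinear theory. The energy of a Dirac equation is unbounded in both directions. Moreover, a localized perturbation of a nondecaying wave can shift its phases on ever longer intervals. The second obstacle is common to Hamiltonian equations, for which the stability of periodic waves under localized perturbations has long been open \cite{BMR}. Recent results treat plane waves of the Klein--Gordon equation \cite{BGR} and cnoidal waves of the Korteweg--de Vries equation \cite{BR}.

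We use the following well-posedness result.

\begin{thm}\label{thm-wp}\cite{Candy}
The system \eqref{mtm} is globally well posed in $L^2(\R)$. The solution depends continuously on the data in $C([-T,T],L^2(\R))$ for every $T$, and $H^k$ regularity persists for every $k\in\mathbb N$.
\end{thm}

Smooth solutions propagate with speed at most one by the local energy estimate, and continuous dependence extends this property to $L^2$. By truncation, every $q_0\in L^2_{\rm loc}(\R)$ therefore defines a global solution in $C(\R,L^2_{\rm loc}(\R))$, which is a limit of smooth solutions in this space. These are the solutions considered below.

\begin{mydef}
A solitary wave on a nonzero background is a smooth solution $e^{i\omega t}\Phi(x-ct)$ such that the moduli of both components of $\Phi$ have finite nonzero limits at $\pm\infty$ and are not both constant.
\end{mydef}

We shall see that $|c|\neq1$, and that the moduli approach their limits either exponentially or like $x^{-2}$. We compare two fields up to a local phase, as was done for the Gross--Pitaevskii equation in \cite{KL}. With $I_\xi=(\xi-1,\xi+1)$, let
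\[
\dist(q,q')^2:=\int_\R\ \inf_{\alpha\in\R}\|q-e^{i\alpha}q'\|^2_{L^2(I_\xi)}\,d\xi .
\]
This distance is at most $\sqrt2\|q-q'\|_{L^2}$, and it controls the $L^2$ distance between the moduli. Our first main result answers the question on orbital stability raised in \cite{PS}.

\begin{thm}\label{thm-sol}
Let $e^{i\omega t}\Phi(x-ct)$ be a solitary wave on a nonzero background.
\begin{itemize}
\item[(a)] If $|c|<1$ and the tails are exponential, there are $C,\delta_0>0$ such that every solution with $\dist(q_0,\Phi)\le\delta_0$ satisfies
\[
\sup_{t\in\R}\ \inf_{x_0\in\R}\dist\big(q(t),\Phi(\cdot-x_0)\big)\le C\dist(q_0,\Phi).
\]
\item[(b)] In all other cases there is $\eps_0>0$ such that, for every $\delta>0$, some solution with $\|q_0-\Phi\|_{L^2}<\delta$ satisfies $\inf_{x_0}\dist(q(T),\Phi(\cdot-x_0))\ge\eps_0$ at some time $T>0$.
\end{itemize}
\end{thm}

To state the second result, let $\M_n$ be the set of pairs $m=(F,G)$, where $F$ is a real monic polynomial of degree $n\ge1$ with $F(0)\ne0$, and $G$ is a complex polynomial of degree at most $n-1$. Their coefficients are denoted by $F_k$ and $G_k$. The operations $\bar G$ and $\Imag G$ act on coefficients. Set
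\[
N(m;\zeta):=\begin{pmatrix}-F&\bar G\\-\zeta G&F\end{pmatrix},\qquad P:=-\det N=F^2-\zeta G\bar G .
\]
A \emph{finite-gap solution} is a smooth solution for which some map $m:\R^2\to\M_n$ satisfies
\begin{equation}\label{laxN}
\partial_\pm N=[B_\pm,N].
\end{equation}
Plane waves have $n=1$, and periodic travelling waves have $n=2$. Each $m\in\M_n$ is the value at the origin for exactly one such solution, denoted by $q_m$. Both $P$ and $F(0)$ are constant along it, and a \emph{level set} always means a nonempty level set of the pair $(P,F(0))$. For a compact invariant subset $\T$ of a level set, define
\[
D_\T(q)^2:=\int_\R\ \inf_{m\in\T}\|q-q_m(\cdot,0)\|^2_{L^2(I_\xi)}\,d\xi .
\]
Thus $D_\T(q)\le\sqrt2\|q-q_m(\cdot,0)\|_{L^2}$ for every $m\in\T$.

\begin{thm}\label{thm-gap}
Let $\T$ be a connected component of a level set in $\M_n$ for which $P$ has simple roots.
\begin{itemize}
\item[(a)] If all roots of $P$ are real and $(-1)^nF(0)>0$, there are $C,\delta_0>0$ such that every solution with $D_\T(q_0)\le\delta_0$ satisfies
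\[
\sup_{t\in\R}D_\T(q(t))\le C D_\T(q_0).
\]
\item[(b)] In all other cases there is $\eps_0>0$ such that, for every $\delta>0$, some solution with $D_\T(q_0)<\delta$ satisfies $D_\T(q(T))\ge\eps_0$ at some time $T>0$.
\end{itemize}
\end{thm}

The condition in (a) says that the Lax spectrum in the $\zeta$-plane is real (Remark \ref{rem-spectrum}). Reality of the Lax spectrum was related to spectral stability for a class of integrable equations in \cite{UD}. For the MTM it is the exact criterion for nonlinear stability, and it excludes a family of periodic waves that was found to be spectrally stable in \cite{CP} (Remark \ref{rem-periodic}).

The main tool is an exact identity. To an arbitrary solution we attach the Pr\"ufer angles $\theta=(\theta_1,\dots,\theta_n)$ of \eqref{lax}, one in each spectral gap. The same angles are global coordinates on a stable family $\T$, so they single out a value $(U(\theta),V(\theta))$ of a finite-gap solution at each point of space-time. We show that, with a constant $\beta>0$,
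\begin{equation}\label{law}
\beta\,\partial_+|u-U(\theta)|^2+\partial_-|v-V(\theta)|^2=0 .
\end{equation}

Several ideas come from earlier work. Merle and Vega \cite{MV} used a Riccati variable to prove stability in $L^2$. Square summable distances to an isospectral torus appear in the sum rules of Damanik, Killip and Simon \cite{DKS} and of Yuditskii \cite{Y}, who also works with one marked point in each gap. The instability in Theorem \ref{thm-sol}(b) for algebraic tails has a precedent in the study of the algebraic soliton of the modified KdV equation by Pelinovsky and Grimshaw \cite{PG}.

Section \ref{sec-gap} collects the facts on finite-gap solutions that we need. Section \ref{sec-law} proves \eqref{law} and Theorem \ref{thm-gap}(a). Section \ref{sec-inst} proves Theorem \ref{thm-gap}(b), and Section \ref{sec-sol} proves Theorem \ref{thm-sol}. Open questions are listed in Section \ref{sec-end}.

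\section{Finite-gap solutions}\label{sec-gap}

\subsection{Isospectral flows}

Written out, the equations \eqref{laxN} are
\begin{equation}\label{flows}
\begin{aligned}
\partial_+F&=-2\zeta\Imag(\bar vG),&\qquad \partial_+G&=i(\zeta+|v|^2)G-2ivF,\\
\partial_-F&=2\Imag(\bar uG),& \partial_-G&=i(\zeta^{-1}+|u|^2)G+2i\zeta^{-1}uF.
\end{aligned}
\end{equation}
The coefficients of $\zeta^n$ and $\zeta^{-1}$ in the equations for $G$ force
\[
(u,v)=Q(m):=\Big(-\frac{G_0}{2F_0},\ \frac{G_{n-1}}2\Big).
\]
With this substitution, \eqref{flows} defines two vector fields $X_\pm$ on $\M_n$ that preserve $P$ and $F(0)$. Level sets are compact, since $P=F^2+|\zeta||G|^2$ for $\zeta<0$. For the same reason, every simple real root of $P$ is positive.

The extreme coefficients of $G$ give $X_+u=i(v+|v|^2u)$ and $X_-v=i(u+|u|^2v)$. Hence $X_+B_--X_-B_++[B_-,B_+]=0$, and the two fields commute by the Jacobi identity. We write $m(x,t)$ for the joint flow, so that $q_m(x,t)=Q(m(x,t))$ solves \eqref{mtm}. A phase rotation of $q$ corresponds to $G\mapsto e^{i\alpha}G$.

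\begin{lem}\label{lem-obs}
On a fixed level set, $|m-m'|\le C\|q_m(\cdot,0)-q_{m'}(\cdot,0)\|_{L^2(0,1)}$.
\end{lem}

\begin{proof}
We have $G_{n-1}=2v$ and $G_{k-1}=2vF_k-|v|^2G_k-i\partial_+G_k$. The coefficient of $\zeta^{n+k}$ in $P$ expresses $F_k$ through the $F_j$ with $j>k$ and the $G_j$ with $j\ge k$. Time derivatives can be removed by \eqref{mtm}. Therefore $m$ is a polynomial in $q_m$, $\bar q_m$ and their $x$-derivatives of order at most $n$. For $g=q_m(\cdot,0)-q_{m'}(\cdot,0)$ on $[0,1]$, this gives $|m-m'|\le C\|g\|_{C^n}$. Smoothness of the flow gives $\|g\|_{C^{n+1}}\le C|m-m'|$. Now apply $\|g\|_{C^n}\le\eps\|g\|_{C^{n+1}}+C_\eps\|g\|_{L^2}$.
\end{proof}

\subsection{Lyapunov exponents}

Fix a level set for which $P$ has at least one simple root. Let $\Gamma$ be the connected compact Riemann surface of $y^2=P(\zeta)$. Let $\infty_+$ be the point where $y\sim\zeta^n$, and let $0_+=(0,F(0))$. By \eqref{laxN}, the condition $N\psi=-y\psi$ is preserved by \eqref{lax}. We call a nonzero solution that satisfies it a \emph{Bloch solution} at $(\zeta,y)$. For every solution of \eqref{lax}, with $w=\psi_2/\psi_1$, we have
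\begin{equation}\label{growth}
\partial_+\log|\psi_1|^2=\Imag\zeta-2\Imag(\bar vw),\qquad
\partial_-\log|\psi_1|^2=\Imag\zeta^{-1}+2\Imag(\bar uw/\zeta).
\end{equation}

\begin{lem}\label{lem-lyap}
There are real functions $\ell_\pm$ on $\Gamma$, odd in $y$, with the following properties. The function $\ell_+$ is harmonic except over $\zeta=\infty$, and $\ell_+=\Imag\zeta+O(1)$ near $\infty_+$. The function $\ell_-$ is harmonic except over $\zeta=0$, and $\ell_-=\Imag\zeta^{-1}+O(1)$ near $0_+$. Both vanish where $\zeta\ne0$ and $y$ are real. If $\zeta y\ne0$, every Bloch solution at $(\zeta,y)$ satisfies, uniformly over the level set,
\begin{equation}\label{lyap}
\log\frac{|\psi(x,t)|^2}{|\psi(0,0)|^2}=\ell_+x_++\ell_-x_-+o(|x|+|t|)\qquad\text{as }|x|+|t|\to\infty.
\end{equation}
\end{lem}

\begin{proof}
Fix one sign and an $X_\pm$-invariant probability measure $\rho$ on the level set. For $p=(\zeta,y)$ with $\zeta y\neq0$, let $e(m,p)$ be a unit vector in $\ker(N+y)$. Let $\Psi_T$ be the propagator of \eqref{lax} over a length $T$ in $x_\pm$. For every $T>0$,
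\[
\ell(p):=2\int\Real\langle B_\pm e,e\rangle\,d\rho=\frac1T\int\log|\Psi_T(m;\zeta)e(m,p)|^2\,d\rho .
\]
Near a point $p_0$, the kernel is spanned by $(1-N/y)e(m,p_0)$. This vector is holomorphic in $p$, with length bounded above and below. In this frame $\Psi_T$ acts by a nonvanishing holomorphic factor. So $\ell$ is within $O(1/T)$ of a harmonic function near $p_0$, and hence is harmonic. It is odd because $\det\Psi_T=1$.

The function $\ell$ is bounded near the roots of $P$, so its singularities there are removable. For a Bloch solution, $w=\zeta G/(F+y)$, which is $O(1)$ near $\infty_+$ and $O(\zeta)$ near $0_+$. The stated behaviour at these points now follows from \eqref{growth}.

A bounded odd harmonic function on $\Gamma$ is zero. Hence $\ell$ does not depend on $\rho$, and $\ell(\bar\zeta,\bar y)=-\ell(\zeta,y)$. Finally, if a continuous function has the same integral for all invariant measures of a flow on a compact space, then its Birkhoff averages converge uniformly. Applying this to $X_+$ and to $X_-$ gives \eqref{lyap}.
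\end{proof}

Suppose now that
\begin{equation}\label{roots}
P(\zeta)=\prod_{j=1}^n(\zeta-a_j)(\zeta-b_j),\qquad 0<a_1<b_1\le a_2<b_2\le\dots\le a_n<b_n .
\end{equation}
Let $\Omega$ be the union of the half planes $\C^\pm$ and the gaps $(a_j,b_j)$. On $\Omega$ we fix the branch $y=\sqrt P$ with $y\sim\zeta^n$ at infinity in $\C^+$.

\begin{lem}\label{lem-sign}
Assume \eqref{roots}, and let $\sigma$ be the sign of $(-1)^nF(0)$. Then $\ell_+>0$ and $\sigma\ell_-<0$ on $\Omega$.
\end{lem}

\begin{proof}
In $\C^\pm$ we have $y\sim\pm\zeta^n$ at infinity and $y\to\pm\sigma F(0)$ at zero. So $\ell_+-|\Imag\zeta|$ and $-\sigma\ell_--|\Imag\zeta^{-1}|$ are bounded on $\Omega$. The harmonic functions $\ell_+$ and $-\sigma\ell_-$ are therefore nonconstant and bounded below. They vanish on $\partial\Omega\setminus\{0,\infty\}$, and the minimum principle applies.
\end{proof}

\begin{remark}\label{rem-spectrum}
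The Lax spectrum is the set of $\zeta$ where the spatial exponent $(\ell_+-\ell_-)/2$ vanishes. In the case (a) of Theorem \ref{thm-gap} it is real, by Lemma \ref{lem-sign}. In the case (b) it is not. Indeed, it contains all roots of $P$, and if these are real and $\sigma=-1$, then $\ell_+-\ell_-$ changes sign on the positive imaginary axis.
\end{remark}

\section{A conservation law with positive density}\label{sec-law}

\begin{mydef}
An admissible family is a set
\[
\T=\{m\in\M_n:\ F^2-\zeta G\bar G=P,\ \ (-1)^nF(0)>0,\ \ \eps_jF(b_j)\ge0\ \text{ for }1\le j\le n\},
\]
where $P$ satisfies \eqref{roots}, $\eps_j=\pm1$, and $\eps_n=1$.
\end{mydef}

The condition at $b_n$ is automatic, since $F$ is monic and has no zero in $(b_n,\infty)$. On $\T$ we have
\begin{equation}\label{edge}
F(b_j)=\eps_j\sqrt{b_j}\,|G(b_j)| .
\end{equation}
If $F(b_j)=0$ at some point, then $N(b_j)=0$ along its whole orbit and $b_j$ is a double root of $P$. Hence $\T$ is compact and invariant. Double roots correspond to solitons.

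\subsection{Pr\"ufer angles as coordinates}

Fix an admissible family and points $\zeta_j=\kappa_j^2\in(a_j,b_j)$ with $\kappa_j>0$. Write $y(\zeta_j)=iy_j$, where $y_j\in\R\setminus\{0\}$. Since $\zeta_j|G(\zeta_j)|^2=F(\zeta_j)^2+y_j^2$, the relations
\begin{equation}\label{angles}
\kappa_jG(\zeta_j)=\big(F(\zeta_j)+iy_j\big)e^{i\theta_j}
\end{equation}
define a Lipschitz map $\Theta:m\mapsto\theta\in(\R/2\pi\Z)^n$. Put $W=\prod(\zeta-\zeta_j)$ and
\[
p_j+id_j:=\frac{F(\zeta_j)+iy_j}{2\zeta_jW'(\zeta_j)},\qquad S_j:=(p_j+id_j)e^{i\theta_j},\qquad
\beta:=\frac{F(0)}{W(0)}>0,\qquad c_0:=\frac{1+\beta}2,
\]
with $p_j,d_j$ real. The numbers $d_j\neq0$, $\beta$ and $c_0$ are constant on $\T$. Partial fractions give
\begin{equation}\label{fg}
f:=\frac FW=c_0+\sum_jp_j\frac{\zeta+\zeta_j}{\zeta-\zeta_j},\qquad
g:=\frac GW=\sum_j\frac{2\kappa_jS_j}{\zeta-\zeta_j}.
\end{equation}

\begin{lem}\label{lem-graph}
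The map $\Theta$ is a bi-Lipschitz bijection of $\T$ onto $(\R/2\pi\Z)^n$. Moreover, there is $\mathcal A\in C^1(\R^n)$ such that $p=\nabla\mathcal A(\theta)$ on $\T$.
\end{lem}

\begin{proof}
\emph{Step 1: an interpolation inequality.} Let $\dot F$ be a real and $\dot G$ a complex polynomial, both of degree at most $n-1$, with $\dot F(0)=0$. Put $Z=\dot F^2-\zeta\dot G\bar{\dot G}$. We claim that
\begin{equation}\label{interp}
Z(b_j)\le0\ \text{ for all }j\quad\Longrightarrow\quad |(\dot F,\dot G)|^2\le C\sum_j|Z(\zeta_j)| .
\end{equation}
Since $\deg Z\le2n-1$, the divided difference of $Z$ at the $2n+1$ nodes $0<\zeta_1<b_1<\dots<\zeta_n<b_n$ is zero. Its coefficients alternate in sign, so all terms $Z(b_j)$ enter with the same sign. Also $Z(0)=0$. Hence the values of $Z$ at all nodes, and with them its coefficients, are bounded by $C\sum|Z(\zeta_j)|$. As $Z\ge\dot F^2+|\dot G|^2$ on $[-2,-1]$, we obtain \eqref{interp}.

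\emph{Step 2: the inverse is Lipschitz.} Take $(\dot F,\dot G)=m-m'$ with $m,m'\in\T$. Then $Z(b_j)\le0$ by \eqref{edge}. By \eqref{angles}, $\kappa_j\dot G(\zeta_j)=\dot F(\zeta_j)e^{i\theta_j}+O(|\theta-\theta'|)$. So \eqref{interp} gives
\[
|m-m'|^2\le C|\theta-\theta'|\big(|m-m'|+|\theta-\theta'|\big),
\]
and therefore $|m-m'|\le C|\theta-\theta'|$.

\emph{Step 3: simple roots.} Suppose that $P$ has simple roots. For signs $\sigma_j$, the identity
\[
F(\kappa^2)-\kappa G(\kappa^2)=\prod_j\big(\kappa+\sigma_j\sqrt{a_j}\big)\big(\kappa+\sqrt{b_j}\big)
\]
defines real polynomials with $F^2-\zeta G^2=P$. Here $F(0)$ has the sign $\sigma_1\cdots\sigma_n$, and $F(b_j)$ has the sign $\sigma_{j+1}\cdots\sigma_n$. All sign patterns occur, so $\T$ is not empty.

Now let $(\theta,p)$ be independent variables, define $f,g$ by the sums in \eqref{fg}, and put
\[
\Delta=f^2-\zeta g\bar g,\qquad H_j=\operatorname*{Res}_{\zeta=\zeta_j}\frac{\Delta}{\zeta}.
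\]
The function $\Delta/\zeta$ vanishes at infinity. Its double poles have the constant leading coefficients $-4\zeta_jd_j^2$, and its residue at zero is $(c_0-\sum p_j)^2$. The residue theorem gives $\sum H_j=4c_0\sum p_j$. Thus $f(0)$, $f(\infty)$ and $\Delta$ are smooth functions of $H$. Our level set in $\M_n$ is thereby identified with a level set of $H$, and $\T$ is open and closed in it.

The matrix $\partial H/\partial p$ is invertible on $\T$. Indeed, a vector $\dot p$ in its kernel gives a variation $(\dot F,\dot G)$ as in Step 1 with $\dot P=0$. Since $G(b_j)\neq0$, the equation $\dot P(b_j)=0$ and \eqref{edge} imply $Z(b_j)\le0$. Since $\theta$ is fixed, $Z(\zeta_j)=0$. Then $\dot p=0$ by \eqref{interp}. By the implicit function theorem, $\Theta(\T)$ is open. It is also compact and nonempty, so $\Theta$ is onto and $p$ is a smooth function of $\theta$.

The $H_j$ are Hamiltonians of Gaudin type \cite{Gaudin}, and they commute for the bracket $\{\theta_j,p_k\}=\delta_{jk}$. To check this, use $\{S_j,p_j\}=iS_j$ and $\{S_j,\bar S_j\}=2ip_j$ to get
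\[
\{g(\zeta),f(\eta)\}=i\frac{2\eta g(\eta)-(\zeta+\eta)g(\zeta)}{\zeta-\eta},\qquad
\{g(\zeta),\bar g(\eta)\}=4i\frac{f(\eta)-f(\zeta)}{\zeta-\eta},
\]
while $\{f(\zeta),f(\eta)\}=\{g(\zeta),g(\eta)\}=0$. For real $\zeta,\eta$ it follows that
\[
\{\Delta(\zeta),\Delta(\eta)\}=\frac{8\zeta\eta\Imag\big(\overline{g(\zeta)}g(\eta)\big)}{\zeta-\eta}\Big[-f(\zeta)+f(\eta)-\big(f(\eta)-f(\zeta)\big)\Big]=0 .
\]
Hence the graph $p=p(\theta)$ is Lagrangian, which means that $\sum p_j\,d\theta_j$ is closed.

\emph{Step 4: double roots.} Move each $a_j$ slightly to the right, keeping $b_j$, $\zeta_j$ and $\eps_j$ fixed. The maps $\Theta^{-1}$ of the perturbed families are defined on the whole torus by Step 3, and they are uniformly Lipschitz by Step 2. A subsequence converges uniformly to a right inverse of $\Theta$ with values in $\T$. The form $\sum p_j\,d\theta_j$ remains closed in the limit.
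\end{proof}

In particular, the components in Theorem \ref{thm-gap}(a) are exactly the admissible families with simple roots. From now on we write $Q(\theta)=(U(\theta),V(\theta))$ for $Q(\Theta^{-1}(\theta))$. By \eqref{fg},
\begin{equation}\label{UV}
V=\sum_j\kappa_jS_j,\qquad \beta U=\sum_j\kappa_j^{-1}S_j .
\end{equation}
Furthermore, $P/W^2=\Delta$ equals $1-4h_+\zeta^{-1}+O(\zeta^{-2})$ at infinity and $\beta^2-4\beta h_-\zeta+O(\zeta^2)$ at zero, where
\begin{equation}\label{hpm}
h_+=|V|^2-\sum_j\zeta_jp_j,\qquad h_-=\beta|U|^2+\sum_j\zeta_j^{-1}p_j .
\end{equation}
So $h_\pm$ do not depend on $\theta$.

\subsection{Derivation of the conservation law}

Let $q$ be any smooth solution of \eqref{mtm}. At $\zeta=\zeta_j$, the system \eqref{lax} preserves $\zeta_j|\psi_1|^2-|\psi_2|^2$. For a nonzero solution on which this form vanishes, write $w=\kappa_je^{i\theta_j}$ and $s_j=\log|\psi_1|^2$. Then \eqref{lax} gives
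\begin{align}
\partial_+\theta_j&=|v-\kappa_je^{i\theta_j}|^2,& \partial_-\theta_j&=|u+\kappa_j^{-1}e^{i\theta_j}|^2,\label{pruefer}\\
\partial_+s_j&=2\kappa_j\Imag(ve^{-i\theta_j}),& \partial_-s_j&=-2\kappa_j^{-1}\Imag(ue^{-i\theta_j}).\label{radius}
\end{align}
In particular, \eqref{pruefer} has a global solution for every value of $\theta(0,0)$. Its spatial part is
\begin{equation}\label{prueferx}
\partial_x\theta_j=\tfrac12|v-\kappa_je^{i\theta_j}|^2-\tfrac12|u+\kappa_j^{-1}e^{i\theta_j}|^2 ,
\end{equation}
which makes sense for $q\in L^2_{\rm loc}$. Define
\[
E(q,\theta):=\int_\R\Big(\beta|u-U(\theta)|^2+|v-V(\theta)|^2\Big)dx .
\]

\begin{lem}\label{lem-law}
Let $q$ be a solution with data $q_0\in L^2_{\rm loc}(\R)$, and let $\theta^0$ solve \eqref{prueferx} for $q_0$. Then $\theta^0$ extends to a continuous weak solution $\theta:\R^2\to\R^n$ of \eqref{pruefer}, which solves \eqref{prueferx} at each time and satisfies
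\[
E(q(t),\theta(t))=E(q_0,\theta^0),\qquad t\in\R .
\]
\end{lem}

\begin{proof}
First let $q$ be smooth. Since $\partial_+|u|^2+\partial_-|v|^2=0$, there is a function $\varrho$ with $\partial_+\varrho=|v|^2$ and $\partial_-\varrho=-|u|^2$. Put
\[
\Xi:=\mathcal A(\theta)-\sum_jd_js_j+c_0\varrho+h_+x_+-h_-x_- .
\]
Note that $c_0+\sum p_j=1$ and $c_0-\sum p_j=\beta$. From \eqref{UV}--\eqref{radius} we get
\begin{align*}
\partial_+\Xi&=|v|^2-2\Real\Big(v\sum\kappa_j\bar S_j\Big)+\sum\zeta_jp_j+h_+=|v-V(\theta)|^2,\\
\partial_-\Xi&=-\beta|u|^2+2\Real\Big(u\sum\kappa_j^{-1}\bar S_j\Big)+\sum\zeta_j^{-1}p_j-h_-=-\beta|u-U(\theta)|^2 .
\end{align*}
This proves \eqref{law}. The density $\mathcal E$ of $E$ equals $2\partial_x\Xi$, and $\Xi$ is nondecreasing in $x_+$ and nonincreasing in $x_-$. Hence, for all $t,t'$ and $R>0$,
\begin{equation}\label{cone}
\int_{|x|<R}\mathcal E(x,t)\,dx\le\int_{|x|<R+|t-t'|}\mathcal E(x,t')\,dx .
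\end{equation}

In general, take smooth solutions $q^k\to q$ in $C(\R,L^2_{\rm loc})$, and solve \eqref{pruefer} with $\theta^k(0,0)=\theta^0(0)$. Both first derivatives of $\theta^k$ are bounded by $C(1+|q^k|^2)$. These bounds are locally uniformly integrable in $x$, uniformly in $k$ and in bounded $t$. So the $\theta^k$ are locally equicontinuous in $x$ and uniformly Lipschitz in $t$ with values in $L^1_{\rm loc}$. They are therefore locally equicontinuous on $\R^2$. A subsequence converges to a solution $\theta$ that satisfies \eqref{cone}. Let $R\to\infty$ and exchange $t$ and $t'$.
\end{proof}

\subsection{Stability of admissible families}

For $m\in\T$, the function $\Theta(m(x,t))$ solves \eqref{pruefer} with $q=q_m$, because by \eqref{angles} it consists of the angles of the Bloch solutions at $(\zeta_j,iy_j)$. In the coordinates $\theta$, the fields $X_\pm$ are therefore the right-hand sides of \eqref{pruefer} with $q=Q(\theta)$. They are Lipschitz. For a general solution, with $e:=q-Q(\theta)$, we obtain
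\begin{equation}\label{modul}
\partial_\pm\theta=X_\pm(\theta)+O(|e|+|e|^2).
\end{equation}
Suppose that $\theta$ solves \eqref{prueferx} and $\|e\|_{L^2}\le1$. Let $m_\xi(x)$ be the orbit of the $x$-flow with $\Theta(m_\xi(\xi))=\theta(\xi)$. On $J=(\xi-L,\xi+L)$, Gronwall's inequality gives
\begin{equation}\label{local}
\|\theta-\Theta(m_\xi)\|_{L^\infty(J)}+\|q-Q(m_\xi)\|_{L^2(J)}\le C_L\|e\|_{L^2(J)} .
\end{equation}
In particular, $D_\T(q)^2\le CE(q,\theta)$. The next lemma is the converse.

\begin{lem}\label{lem-init}
If $D_\T(q)$ is small enough, then \eqref{prueferx} has a solution with $E(q,\theta)\le CD_\T(q)^2$.
\end{lem}

\begin{proof}
The derivative of the right-hand side of \eqref{prueferx} in $\theta_j$ equals $-\partial_xs_j$. By Lemmas \ref{lem-lyap} and \ref{lem-sign}, the Bloch solutions at $(\zeta_j,iy_j)$ grow exponentially in $x$, uniformly on $\T$. So there is an integer $L$ with the following property. For every $m\in\T$, the solution map of \eqref{prueferx} with $q=q_m$ over $[0,L]$ has derivative of norm at most $1/4$ at $\Theta(m)$.

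Let $\delta_k=\inf_{m\in\T}\|q-q_m(\cdot,0)\|_{L^2(I_k)}$. After a translation we may assume that $\sum_{k\in\Z}\delta_k^2\le D_\T(q)^2$. Choose orbits $m_k(x)$ that attain these infima. By Lemma \ref{lem-obs} on $(k,k+1)$, we have $|m_k(k)-m_{k+1}(k)|\le C(\delta_k+\delta_{k+1})$. With $\gamma_k=\delta_k+\dots+\delta_{k+L}$, it follows that
\[
\|q-Q(m_k)\|_{L^2(k,k+L)}+|m_k(k+L)-m_{k+L}(k+L)|\le C\gamma_k .
\]
For a solution $\theta$ of \eqref{prueferx}, let $r_k$ be the distance on the torus from $\theta(k)$ to $\Theta(m_k(k))$. By the choice of $L$ and Gronwall's inequality, there is $r_*>0$ such that $r_k\le r_*$ implies
\[
r_{k+L}\le\tfrac12r_k+C\gamma_k,\qquad \|q-Q(\theta)\|_{L^2(k,k+L)}\le C(r_k+\gamma_k).
\]
Start with $r_{-lL}=0$, where $l\in\mathbb N$. If $D_\T(q)$ is small, the bound $r_k\le r_*$ propagates along $k\in L\Z$. Summing squares gives $\|q-Q(\theta)\|_{L^2(-lL,\infty)}\le CD_\T(q)$. Finally, let $l\to\infty$ along a subsequence for which $\theta(0)$ converges on the torus, and use Fatou's lemma.
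\end{proof}

Lemmas \ref{lem-law} and \ref{lem-init}, together with \eqref{local}, prove the following theorem. It contains Theorem \ref{thm-gap}(a), and it also allows any number of solitons on a plane wave or on a finite-gap background.

\begin{thm}\label{thm-adm}
For every admissible family $\T$ there are $C,\delta_0>0$ with the following property. If $D_\T(q_0)\le\delta_0$, then $q=Q(\theta)+e$, where $\theta:\R^2\to\R^n$ is continuous and satisfies \eqref{prueferx} and \eqref{modul}, and
\[
\|e(t)\|_{L^2}+D_\T(q(t))\le CD_\T(q_0),\qquad t\in\R .
\]
\end{thm}

\section{Unstable finite-gap solutions}\label{sec-inst}

In this section $P$ has simple roots and $\T$ is a connected component of a level set.

\subsection{The Darboux transformation}

Let $q$ be a smooth solution, and let $\psi\neq0$ solve \eqref{lax} at $\zeta_0\in\C^+$. Put
\begin{equation}\label{darboux}
d=\zeta_0|\psi_1|^2-|\psi_2|^2,\quad b=(\bar\zeta_0-\zeta_0)\bar\psi_1\psi_2,\qquad
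\tilde u=\frac{\zeta_0\bar d\,u+b}{\bar\zeta_0d},\quad \tilde v=\frac{d\,v+b}{\bar d}.
\end{equation}
Since $d\neq0$, the field $\tilde q$ is a smooth function of $q$, $\zeta_0$ and the direction of $\psi$. This is the known B\"acklund transformation of the MTM (see \cite{CPS}). We include a derivation because we need its action on $N$.

\begin{lem}\label{lem-darboux}
The field $\tilde q$ solves \eqref{mtm}. Suppose that $q=q_m$ with $m\in\T$.
\begin{itemize}
\item[(i)] If $\psi$ is a Bloch solution, then $\tilde q=q_{m'}$ for some $m'\in\T$.
\item[(ii)] Otherwise, $\inf_{m'\in\T}\|\tilde q(\cdot,0)-q_{m'}(\cdot,0)\|_{L^2(I_\xi)}>0$ for every $\xi$.
\end{itemize}
\end{lem}

\begin{proof}
Matrices $\left(\begin{smallmatrix}A&\bar B\\ \zeta B&\bar A\end{smallmatrix}\right)$ with Laurent polynomials $A,B$ form a real algebra. It is closed under adjugation and contains $B_\pm$ and $iN$. Let $K$ be its element with
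\[
A=\alpha_1\zeta+\alpha_0,\quad B=\gamma,\qquad\text{where}\quad \alpha_1=\bar d/|d|,\quad \alpha_0=-\bar\zeta_0\bar\alpha_1,\quad \gamma=b/|d| .
\]
Substitution shows that $K(\zeta_0)\psi=0$. Hence $\det K=R:=(\zeta-\zeta_0)(\zeta-\bar\zeta_0)$, and $\psi$ spans both the kernel of $K(\zeta_0)$ and the range of $\operatorname{adj}K(\zeta_0)$.

At $\zeta_0$ we have $(\partial_\pm K+KB_\pm)\psi=\partial_\pm(K\psi)=0$. So the traceless matrices $\tilde B_\pm=(\partial_\pm K+KB_\pm)K^{-1}$ have no pole at $\zeta_0$, nor by symmetry at $\bar\zeta_0$, and they belong to the algebra. Conjugate by $\diag(1,\zeta^{-1/2})$, which makes $K$ diagonal to leading order at $0$ and at $\infty$. Comparing orders there shows that $\tilde B_\pm$ have the form \eqref{B}, with some $\tilde v,\tilde u$ off the diagonal, and with real functions $r_+,r_-$ in place of $|v|^2,|u|^2$.

The off-diagonal entries of $\partial_\pm K=\tilde B_\pm K-KB_\pm$ give $\tilde v\alpha_1=v\bar\alpha_1+\gamma$ and $\tilde u\alpha_0=u\bar\alpha_0-\gamma$, which is \eqref{darboux}. The diagonal entries then give
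\[
\partial_+\log(\alpha_0\alpha_1)=i(|\tilde v|^2-r_+),\qquad \partial_-\log(\alpha_0\alpha_1)=i(|\tilde u|^2-r_-).
\]
Since $\alpha_0\alpha_1=-\bar\zeta_0$ is constant, $\tilde B_\pm$ are the matrices \eqref{B} of $\tilde q$. They are compatible, so $\tilde q$ solves \eqref{mtm}.

Now let $q=q_m$. The matrix $\tilde N=KN\operatorname{adj}K$ solves \eqref{laxN} for $\tilde q$. It corresponds to a point of $\M_{n+2}$ in the level set $(R^2P,|\zeta_0|^2F(0))$. It vanishes at $\zeta_0$ exactly when $K(\zeta_0)N\psi=0$, that is, when $\psi$ is a Bloch solution.

In that case $\tilde N/R=N(m')$, with $m'$ in the level set of $m$. Move $\zeta_0$ through $\C^+$ to the negative axis. Since $N(m;\zeta)$ never vanishes, the eigenvector can be followed continuously. At the endpoint $K=-(\zeta-\zeta_0)I$, so that $m'=m$. Thus $m'$ stays in the component $\T$, which proves (i).

If the infimum in (ii) is zero, it is attained at some $m'$. The points $\tilde N$ and $RN(m')$ of the same level set then generate solutions that agree on an interval. By Lemma \ref{lem-obs} they coincide, so $\tilde N(\zeta_0)=0$. This proves (ii).
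\end{proof}

\subsection{Exponential instability}

\begin{lem}\label{lem-exp}
Suppose that $\ell_+\ell_->0$ at a point $(\zeta_0,y)$ with $\zeta_0\in\C^+$. Then there are $m'\in\T$, constants $C,\gamma>0$, and a solution $\tilde q$ with the property (ii) of Lemma \ref{lem-darboux}, such that
\[
|\tilde q(x,-T)-q_{m'}(x,-T)|\le Ce^{-\gamma T},\qquad |x|\le T+2,\quad T>0 .
\]
Consequently, the conclusion of Theorem \ref{thm-gap}(b) holds, with data that are close in $L^2(\R)$ to a member of the family.
\end{lem}

\begin{proof}
Choose the sign of $y$ so that $\ell_\pm<0$. Fix $m\in\T$, and let $\psi'$ and $\psi''$ be Bloch solutions at $(\zeta_0,y)$ and $(\zeta_0,-y)$. Let $\tilde q$ and $q_{m'}$ be the transforms of $q_m$ by $\psi'+\psi''$ and by $\psi'$. On the segment in question, $x_\pm\le1$ and $x_++x_-=-T$. There $|\psi''|\le Ce^{-\gamma T}|\psi'|$ by \eqref{lyap}, which gives the estimate.

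Let $q_0$ equal $\tilde q(\cdot,-T)$ for $|x|\le T+2$ and $q_{m'}(\cdot,-T)$ elsewhere. Then $\|q_0-q_{m'}(\cdot,-T)\|_{L^2}\to0$ as $T\to\infty$. By finite speed of propagation, $q(x,T)=\tilde q(x,0)$ for $|x|\le2$. So $D_\T(q(T))$ is bounded below independently of $T$.
\end{proof}

If all roots of $P$ are real and $(-1)^nF(0)<0$, then Lemma \ref{lem-exp} applies by Lemma \ref{lem-sign}. It remains to treat nonreal roots.

\subsection{Instability near a nonreal branch point}

Here there may be no exponential growth. We construct a solution that starts as a wide and weak modulation and later focuses.

\begin{proof}[Proof of Theorem \ref{thm-gap}(b)]
Let $P$ have $2r\ge2$ nonreal roots. We may assume that $\ell_+\ell_-\le0$ over $\C^+$, since otherwise Lemma \ref{lem-exp} applies.

\emph{Step 1: choice of the root.} By Lemma \ref{lem-lyap}, $d\ell_+$ is the imaginary part of an odd meromorphic differential whose only poles are double poles over $\infty$. So $d\ell_+=\Imag(\Pi\,d\zeta/y)$, with a monic polynomial $\Pi$ of degree $n$. It is real, because $\ell_+$ vanishes on the negative axis. There are $n-r$ real intervals on which $P<0$, and $\ell_+$ vanishes at their endpoints. Hence each of them contains a root of $\Pi$. Since $n-r+2r>n$, there is a root $\zeta_*\in\C^+$ of $P$ with $\Pi(\zeta_*)\neq0$. Thus $d\ell_+\ne0$ at $\zeta_*$ in the local coordinate $y$.

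\emph{Step 2: a normal form.} The matrix $N(m;\zeta_*)$ is nilpotent and nonzero. Let $\phi(m)\ne0$ be orthogonal to its kernel. For $\zeta$ near $\zeta_*$, put
\[
\mathcal G(m;\zeta)=\frac{(\phi,N\phi)}{\sqrt{\det(\phi,N\phi)}},\qquad\text{so that}\qquad
\mathcal G^{-1}N\mathcal G=N_0:=\begin{pmatrix}0&P\\1&0\end{pmatrix}.
\]
The matrix $\mathcal G$ is determined up to sign, is bounded, and has determinant one. In this gauge the matrices of \eqref{lax} are traceless and commute with $N_0$. So they equal $g_\pm(m;\zeta)N_0$, where $g_\pm$ is continuous on $\T$ and holomorphic in $\zeta$. Fix $m\in\T$, and define $\eta$ by $\partial_\pm\eta=g_\pm(m(x,t);\zeta)$ and $\eta(0,0)=0$. Then $\mathcal Ge^{\eta N_0}$ is a fundamental solution of \eqref{lax}.

Let $k_\pm(\zeta)$ be the mean of $g_\pm$ for an $X_\pm$-invariant measure on $\T$. By \eqref{lyap},
\begin{equation}\label{lk}
\ell_\pm=-2\Real\big(y\,k_\pm(\zeta)\big).
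\end{equation}
This determines the holomorphic functions $k_\pm$, so they do not depend on the measure. As in Lemma \ref{lem-lyap}, we conclude that
\begin{equation}\label{eta}
\eta=k_+x_++k_-x_-+o(|x|+|t|),
\end{equation}
uniformly in $m\in\T$ and in $\zeta$ near $\zeta_*$.

By Step 1, $k_+(\zeta_*)\ne0$. The number $k_*:=\frac12(k_+-k_-)(\zeta_*)$ is also nonzero, since otherwise \eqref{lk} would give $\ell_+\ell_->0$ at nearby points. Finally, $k_-/k_+$ is not a real constant. If it were, $\ell_-$ would be a multiple of $\ell_+$ on all of $\Gamma$, which is false near $0_+$. We can therefore let $y\to0$ along a sequence of points $(\zeta,y)$ near $\zeta_*$ for which
\[
k_-(\zeta)/k_+(\zeta)\notin\R,\qquad |\arg(yk_*)|\le1/10 .
\]

\emph{Step 3: the solution.} For such a point, let $\tilde q$ be the transform of $q_m$ by
\[
\psi=\mathcal G\begin{pmatrix}\cosh(y\eta)\\ y^{-1}\sinh(y\eta)\end{pmatrix}.
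\]
As $y\to0$, it converges locally uniformly to the transform at $\zeta_*$ with $\psi(0,0)$ parallel to $\phi(m)$. This vector is not an eigenvector of $N(m;\zeta_*)$. By Lemma \ref{lem-darboux}(ii), $D_\T(\tilde q(0))\ge\eps_0$ for all small $y$, with a fixed $\eps_0>0$.

By \eqref{eta}, the map $(x,t)\mapsto y\eta$ is a continuous sublinear perturbation of a real linear isomorphism $\R^2\to\C$. By Brouwer's theorem, it takes each value $i\pi(j+\frac12)$, $j\in\Z$, at some point $(x_j,t_j)$. The linear part does not map the $x$-axis to the imaginary axis, so $t_j/j$ has a nonzero limit as $|j|\to\infty$. Fix $j$ with $t_j<0$.

On the line $t=t_j$, put $z(x)=y\eta-i\pi(j+\frac12)$. We apply \eqref{eta} with the base point $m(x_j,t_j)$. For small $y$ this gives
\[
\big|z(x)-|yk_*|(x-x_j)\big|\le\tfrac15|yk_*||x-x_j|+C|y| .
\]
Hence $|\Imag z|\le\frac14|\Real z|+C|y|$. Since $|\cosh z|^2=\sinh^2\Real z+\cos^2\Imag z$, it follows that
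\[
|\sinh(y\eta)|=|\cosh z|\ge c_1e^{c_1|y||x-x_j|},
\]
with $c_1>0$ independent of $y$.

At a point $(\xi,t_j)$, the vector $\psi$ is parallel to $\mathcal G(\zeta)(y',1)^T$, where $y'=y\coth(y\eta)=O(y)$. Define $\zeta'$ near $\zeta_*$ by $P(\zeta')=y'^2$. Then $\mathcal G(\zeta')(y',1)^T$ is an eigenvector of $N(\zeta')$, and
\[
|\zeta'-\zeta|\le C|y'^2-y^2|=C|y|^2|\sinh(y\eta)|^{-2}.
\]
The transform by the corresponding Bloch solution belongs to the family $\T$, by Lemma \ref{lem-darboux}(i). On $I_\xi$ it differs from $\tilde q(\cdot,t_j)$ by $O(|\zeta'-\zeta|)$. Therefore
\[
D_\T(\tilde q(t_j))^2\le C|y|^4\int_\R e^{-4c_1|y||\xi-x_j|}\,d\xi\le C|y|^3 .
\]
The data $q_0=\tilde q(t_j)$ and the time $T=-t_j$ have the required properties.
\end{proof}

\section{Solitary waves}\label{sec-sol}

\subsection{Classification}

There are no solitary waves on a nonzero background with $c=1$. In that case the first equation of \eqref{mtm} reads $v=(\omega-|v|^2)u$. So $u\bar v$ is real and $\partial_-|v|^2=0$, which makes both moduli constant. The case $c=-1$ is symmetric.

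Let $|c|\ne1$. Put $F_0=(1-c)/(1+c)$ and $\omega'=2\omega/(1+c)$, so that $(\partial_++F_0\partial_-)q=i\omega'q$. By the compatibility of \eqref{lax}, the matrix $N=-2i\zeta(B_++F_0B_-)+\omega'\zeta\diag(1,-1)$ solves \eqref{laxN}. So a travelling wave is a finite-gap solution with
\[
F=\zeta^2+F_1\zeta+F_0,\qquad G=2v\zeta-2F_0u,\qquad F_1=|v|^2+F_0|u|^2-\omega' .
\]
On $\M_2$ the field $X_++F_0X_-$ is a phase rotation. Moreover,
\begin{equation}\label{quartic}
P=\zeta^4+(2F_1-4|v|^2)\zeta^3+\big(F_1^2+2F_0+8F_0\Real(u\bar v)\big)\zeta^2+(2F_0F_1-4F_0^2|u|^2)\zeta+F_0^2,
\end{equation}
and \eqref{flows} gives
\begin{equation}\label{planar}
\partial_xF_1=2(1+F_0)\Imag(u\bar v),\qquad
\partial_x\Imag(u\bar v)=\frac{1+F_0}{2F_0}\big(|v|^2+F_0|u|^2+F_1\Real(u\bar v)\big).
\end{equation}
On a level set, $|u|^2$, $|v|^2$ and $u\bar v$ are thus polynomials in $(F_1,\partial_xF_1)$. This pair determines $m$ up to a rotation, and it does so in a Lipschitz way where $q\ne0$.

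For a solitary wave, $F_1$ has a limit as $x\to+\infty$, and all its derivatives are bounded. So the right-hand sides of \eqref{planar} vanish at every limit point of $m$. At such a point, $|v|=A>0$ and $v=\nu u$, where $\nu\ne0$ is real and $F(\nu)=0$. With $\mu=F_0/\nu$ we find $F=(\zeta-\mu)(\zeta-\nu)$ and $G=2v(\zeta-\mu)$ there. Hence
\[
P=(\zeta-\mu)^2P_0,\qquad P_0=(\zeta-\nu)^2-4A^2\zeta .
\]
The background is the plane wave
\begin{equation}\label{plane}
v_b=\nu u_b=Ae^{i\chi},\qquad \chi=(\nu+A^2)(x_++\nu^{-2}x_-),
\end{equation}
up to a rotation. It corresponds to $(\zeta-\nu,2v_b)\in\M_1$, with the polynomial $P_0$.

Put $h=F_1+\mu+\nu$. On the level set of the solitary wave, \eqref{quartic} gives
\[
|v|^2=A^2+\frac h2,\qquad |u|^2=\frac{A^2}{\nu^2}+\frac h{2F_0},\qquad \Real(u\bar v)=\frac{A^2}\nu+\frac{h(2\mu+2\nu-h)}{8F_0}.
\]
Then \eqref{planar} becomes $h_x^2=\mathcal W(h)$ and $h_{xx}=\frac12\mathcal W'(h)$, where
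\begin{equation}\label{W}
\mathcal W(h)=\Big(\frac{1+F_0}{4F_0}\Big)^2h^2\Big[16\mu(\nu+A^2)-(h-2\mu-2\nu)^2\Big].
\end{equation}
At $h=0$ the bracket equals $-4P_0(\mu)$. Since $h$ is nonconstant and tends to zero, the bracket is nonnegative at zero and positive somewhere. This forces $\mu>0$ and $\nu+A^2>0$. We have proved the following.

\begin{lem}\label{lem-class}
The polynomial $P_0$ has two simple roots $0<a<b$, and $\mu\in[a,b]$. We have $\nu>0$ if and only if $|c|<1$. If $a<\mu<b$, the origin is a saddle of $h_{xx}=\frac12\mathcal W'(h)$. It has two homoclinic loops, one with $h<0$ and one with $h>0$, and the tails are exponential. If $\mu\in\{a,b\}$, there is a single loop, on which $h$ decays like $x^{-2}$. Each loop determines the wave up to a translation and a rotation.
\end{lem}

\begin{remark}\label{rem-periodic}
The same computation shows that an equilibrium of \eqref{planar} produces a multiple root of $P$. So if $n=2$ and $P$ has simple roots, the family $\T$ of a travelling wave consists of the translates and rotations of this wave, whose moduli are periodic. Theorem \ref{thm-gap} then says that the wave is stable if and only if $|c|<1$ and the four roots are real. For $c=\omega=0$, $|u|=|v|$ and $|v|^4+2\Real(u\bar v)>0$, the roots of \eqref{quartic} are simple and purely imaginary. These waves were found to be spectrally stable in \cite{CP}. By Theorem \ref{thm-gap}(b) they are nonlinearly unstable.
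\end{remark}

\subsection{Stable solitary waves}

\begin{proof}[Proof of Theorem \ref{thm-sol}(a)]
Since $F_0>0$ and $F(\mu)=\mu h$, the wave belongs to the admissible family $\T$ with $a_1=a$, $b_1=a_2=\mu$, $b_2=b$ and $\eps_1=\operatorname{sign}h$. The map $z=(h,h_x)$ identifies $\T$ modulo rotations with the closure of one homoclinic loop. We have $Q\neq0$ on $\T$, because $P$ is not a square. Let $\delta=\dist(q_0,\Phi)$. Then $D_\T(q_0)\le\delta$, and Theorem \ref{thm-adm} gives $q=Q(\theta)+e$ with $\|e(t)\|_{L^2}\le C\delta$. We must show that $\theta(\cdot,t)$ follows the loop exactly once.

A rotation adds the same constant to $\theta_1$ and $\theta_2$. So $\vartheta=\pm(\theta_2-\theta_1)+{\rm const}$ is an angle on the closed loop. We normalize it so that it increases from $0$ to $2\pi$ along the solitary wave. By \eqref{modul},
\begin{equation}\label{vartheta}
\vartheta_x=Y(\vartheta)+O(|e|+|e|^2),\qquad \vartheta_t=-cY(\vartheta)+O(|e|+|e|^2),
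\end{equation}
where $Y\ge0$ is periodic and Lipschitz, and vanishes only on $2\pi\Z$.

By \eqref{local} and Lemma \ref{lem-obs}, $\vartheta(\cdot,0)$ differs from the angle of $\Phi$ by $O(\delta)$, and the difference tends to zero as $|x|\to\infty$. Apply Gronwall's inequality and dominated convergence to the second equation in \eqref{vartheta}. For each $t$, this gives
\begin{equation}\label{limits}
\lim_{\xi\to-\infty}\int_{I_\xi}|\vartheta(x,t)|\,dx=\lim_{\xi\to+\infty}\int_{I_\xi}|\vartheta(x,t)-2\pi|\,dx=0 .
\end{equation}

Fix $t$, and choose $x_1$ with $\vartheta(x_1,t)=\pi$. Let $\eta>0$ be small. Let $L$ be an integer such that the flow of $Y$ carries $\eta/2$ beyond $2\pi-\eta/2$ within length $L$. For small $\delta$, \eqref{local} shows that $\vartheta$ follows this flow up to an error $\eta/4$ on each interval of length $L$. By iteration, $\vartheta\ge2\pi-\eta$ for all $x\ge x_1+L$. If $\vartheta$ ever reached $2\pi+\eta$, the same argument would keep it above $4\pi-\eta$ for all large $x$, contrary to \eqref{limits}. The argument to the left of $x_1$ is symmetric. Hence $|z(x,t)|\le C\eta$ for $|x-x_1|\ge L$.

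Let $\Phi(\cdot-x_0)$ be the translate whose orbit $z_*$ satisfies $z_*(x_1)=z(x_1,t)$. Put
\[
w_k=z(x_1+k,t)-z_*(x_1+k),\qquad e_k=\|e(t)\|_{L^2(x_1+k-2,x_1+k+2)} .
\]
By \eqref{local}, $|w_k|\le C\delta$ for $|k|\le L$. For $k\ge L$, the bounded sequence $w_k$ satisfies
\[
w_{k+1}=\big(\Lambda+O(\eta)\big)w_k+O(e_k),
\]
where $\Lambda$ is the linearization of the time-one map at the saddle. Sum the stable component forward from $L$ and the unstable component backward from $+\infty$. For small $\eta$, the resulting fixed point equation is a contraction in both $\ell^\infty$ and $\ell^2$. Hence $\sum_{k\ge L}|w_k|^2\le C\delta^2$, and the same bound holds for $k\le-L$. By \eqref{local} once more,
\[
\dist\big(q(t),\Phi(\cdot-x_0)\big)^2\le C\sum_{k\in\Z}\big(|w_k|^2+e_k^2\big)\le C\delta^2 .
\]
None of the constants depends on $t$.
\end{proof}

\subsection{Unstable solitary waves}

\begin{proof}[Proof of Theorem \ref{thm-sol}(b) for $|c|>1$]
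By Lemma \ref{lem-class}, $\nu<0$ and $P_0$ has simple real roots. So Lemma \ref{lem-exp} applies to the family of rotations of \eqref{plane}. Let $\tilde q$ be the solution that it provides. Take $T$ large, and then $x_1$ large. On the interval $|x-x_1|\le T+2$, replace $\Phi$ by a suitable rotation of $\tilde q(x-x_1,-T)$. This change is as small in $L^2$ as we wish.

At time $T$, the solution equals a rotation of $\tilde q(x-x_1,0)$ for $|x-x_1|\le2$, and it equals the solitary wave near $x=cT$. In both places it is a fixed distance away from all rotations of the plane wave. If $x_1$ is large, every translate of $\Phi$ is close to such a rotation in at least one of the two places. This gives a lower bound that does not depend on $T$.
\end{proof}

It remains to treat algebraic tails on a stable background. Then $\nu>0$ and $\mu=\kappa^2$, where the real number $\kappa$ solves $\kappa^2-\nu=2A\kappa$. Put
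\[
r=\frac\kappa A-1,\qquad s=2A\kappa\Big(x_+-\frac{x_-}{\nu\kappa^2}\Big),\qquad
\tau=\frac r3s^3+(r+2)s+\frac{8A}{\kappa\nu}x_- .
\]
Here $r^2=1+\nu/A^2>1$, and $s$ is a nonzero multiple of $x-ct$.

\begin{lem}\label{lem-rat}
Up to a translation and a rotation, the algebraic soliton is $q^{(1)}$, where
\begin{equation}\label{rat1}
u^{(1)}=u_b\Big(1-\frac{2ir}{rs+i}\Big),\qquad v^{(1)}=v_b\Big(1-\frac{2ir}{rs-i}\Big).
\end{equation}
With $\mathsf d=\tau+i(1+s^2)$, the formulas
\begin{equation}\label{rat2}
u^{(2)}=u_b\,\frac{\bar{\mathsf d}-2i(r-1)(s-i)^2}{\mathsf d},\qquad
v^{(2)}=v_b\,\frac{\mathsf d-2i(r+1)(s-i)^2}{\bar{\mathsf d}}
\end{equation}
define a smooth solution $q^{(2)}$ of \eqref{mtm}. As $t\to\pm\infty$, the $L^2$ distance from $q^{(2)}(t)$ to the set of translates and rotations of $q^{(1)}(0)$ is $O(|t|^{-1/6})$.
\end{lem}

\begin{proof}
On the background \eqref{plane}, the system \eqref{lax} at $\zeta=\mu$ has the solutions
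\[
\big(e^{-i\chi/2},\ \kappa e^{i\chi/2}\big)^T\qquad\text{and}\qquad\big((s+i)e^{-i\chi/2},\ \kappa(s-i)e^{i\chi/2}\big)^T .
\]
Let $\psi$ be either of them. Apply \eqref{darboux} at $\zeta_0=\mu+i\eps$, using the solution that has the same value at the origin. By \eqref{lax}, as $\eps\to0$ we have $d/\eps\to\tau_\psi+i|\psi_1|^2$ and $b/\eps\to-2i\bar\psi_1\psi_2$, locally uniformly with all derivatives. Here $\tau_\psi(0,0)=0$ and
\[
\partial_+\tau_\psi=2\mu|\psi_1|^2-2\Real(\bar v_b\bar\psi_1\psi_2),\qquad
\partial_-\tau_\psi=-\frac2\mu\big(|\psi_1|^2+\Real(\bar u_b\bar\psi_1\psi_2)\big).
\]
Integration gives $\tau_\psi=rs$ in the first case and $\tau_\psi=\tau$ in the second. Since $\kappa/A=r+1$ and $\nu/(A\kappa)=r-1$, the limits of \eqref{darboux} are \eqref{rat1} and \eqref{rat2}. So both are solutions. The first is a solitary wave with the given $A$, $\nu$ and $c$, and Lemma \ref{lem-class} identifies it.

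At a fixed time, $x_-$ is an affine function of $s$. Therefore
\[
\bar{\mathsf d}=\tfrac r3s^3-is^2+c_1s+c_2t-i,
\]
with real constants $c_1$ and $c_2\neq0$. Let $\rho$ be the real cube root of $-3c_2t/r$. For large $|t|$, the zeros of $\bar{\mathsf d}$ are $s_k=\rho e^{2\pi ik/3}+i/r+O(\rho^{-1})$, $k=0,1,2$. Partial fractions give
\[
\frac{v^{(2)}}{v_b}-1=\frac{2i(1+s^2)-2i(r+1)(s-i)^2}{\bar{\mathsf d}}=\sum_{k=0}^2\frac{-2i+O(\rho^{-1})}{s-s_k}.
\]
The terms with $k=1,2$ have $L^2$ norm $O(|\rho|^{-1/2})$, because their poles are at a distance of order $|\rho|$ from the real axis. The term with $k=0$ is within $O(|\rho|^{-1})$ in $L^2$ of $-2ir/(r(s-\rho)-i)$. The same argument applies to $u^{(2)}$, with conjugate poles. So $q^{(2)}(t)$ is within $O(|t|^{-1/6})$ of \eqref{rat1} with $s$ replaced by $s-\rho$. The latter is a rotated translate of $q^{(1)}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sol}(b) for $|c|<1$]
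By Lemma \ref{lem-rat}, suitable translates and rotations of $q^{(2)}(-T)$ converge to $\Phi$ in $L^2$ as $T\to\infty$. It suffices to show that
\[
\inf_{x_0}\dist\big(q^{(2)}(0),\Phi(\cdot-x_0)\big)>0 .
\]
Suppose that the infimum is zero. A minimizing sequence is bounded, since the moduli of $q^{(2)}(0)$ tend to constants while those of $\Phi$ are not constant. By Fatou's lemma, the distance vanishes for some $x_0$. The intervals $I_\xi$ overlap and $\Phi$ never vanishes, so $q^{(2)}(0)=e^{i\alpha}\Phi(\cdot-x_0)$ with a constant $\alpha$. This is impossible, because
\[
v^{(2)}/v_b=1-6i/s+O(s^{-2}),\qquad v^{(1)}/v_b=1-2i/s+O(s^{-2})
\]
as $|s|\to\infty$.
\end{proof}

\begin{remark}
It is asked in \cite{ZP} whether higher-order algebraic dark solitons exist. The solution \eqref{rat2} is an example.
\end{remark}

\section{Conclusion}\label{sec-end}

We have classified the orbitally stable solitary waves of the MTM on nonzero backgrounds, as well as the stable finite-gap families with a smooth spectral curve. Stability comes from the identity \eqref{law}. Instability comes from exact solutions, and it does not require exponential growth.

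Several questions remain open. We have not treated asymptotic stability, nor the long-time behaviour of the angles $\theta$ in Theorem \ref{thm-adm}.

Our results cover only some singular spectral curves. The omitted cases include breathers on a stable background, which correspond to nonreal double roots of $P$, and periodic waves with a closed gap. One may also ask whether Theorem \ref{thm-gap} extends to periodic solutions with infinitely many gaps.

Finally, when Lemma \ref{lem-exp} does not apply, the unstable data in Theorem \ref{thm-gap}(b) are small only in the modulated distance $D_\T$. We do not know whether they can be chosen close in $L^2(\R)$ to a single wave.

\begin{thebibliography}{99}

\bibitem{BG} I.V. Barashenkov and B.S. Getmanov, \emph{The unified approach to integrable relativistic equations: soliton solutions over nonvanishing backgrounds. II}, J. Math. Phys. \textbf{34} (1993), 3054--3072.

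\bibitem{BMR} S. Benzoni-Gavage, C. Mietka, and L.M. Rodrigues, \emph{Stability of periodic waves in Hamiltonian PDEs of either long wavelength or small amplitude}, arXiv:1710.03936.

\bibitem{BGR} E. Bukieda, L. Gar\'enaux, and B. de Rijk, \emph{Orbital stability of plane waves in the Klein--Gordon equation against localized perturbations}, arXiv:2506.06029.

\bibitem{BR} E. Bukieda and B. de Rijk, \emph{Nonlinear stability of periodic waves in the Korteweg--de Vries equation under localized perturbations}, arXiv:2607.08401.

\bibitem{Candy} T. Candy, \emph{Global existence for an $L^2$ critical nonlinear Dirac equation in one dimension}, Adv. Differential Equations \textbf{16} (2011), 643--666.

\bibitem{CPS} A. Contreras, D.E. Pelinovsky, and Y. Shimabukuro, \emph{$L^2$ orbital stability of Dirac solitons in the massive Thirring model}, Comm. Partial Differential Equations \textbf{41} (2016), 227--255.

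\bibitem{CP} S. Cui and D.E. Pelinovsky, \emph{Stability of standing periodic waves in the massive Thirring model}, arXiv:2409.02755.

\bibitem{DKS} D. Damanik, R. Killip, and B. Simon, \emph{Perturbations of orthogonal polynomials with periodic recursion coefficients}, Ann. of Math. \textbf{171} (2010), 1931--2010.

\bibitem{Date} E. Date, \emph{On quasi-periodic solutions of the field equation of the classical massive Thirring model}, Progr. Theoret. Phys. \textbf{59} (1978), 265--273.

\bibitem{EGH} V.Z. Enolskii, F. Gesztesy, and H. Holden, \emph{The classical massive Thirring system revisited}, arXiv:nlin/0004008.

\bibitem{Gaudin} M. Gaudin, \emph{Diagonalisation d'une classe d'hamiltoniens de spin}, J. Physique \textbf{37} (1976), 1087--1098.

\bibitem{HLQ} C. He, J. Liu, and C. Qu, \emph{Massive Thirring model: inverse scattering and soliton resolution}, arXiv:2307.15323.

\bibitem{KL} H. Koch and X. Liao, \emph{Conserved energies for the one dimensional Gross--Pitaevskii equation}, Adv. Math. \textbf{377} (2021), 107467.

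\bibitem{KM} E.A. Kuznetsov and A.V. Mikhailov, \emph{On the complete integrability of the two-dimensional classical Thirring model}, Theoret. Math. Phys. \textbf{30} (1977), 193--200.

\bibitem{MV} F. Merle and L. Vega, \emph{$L^2$ stability of solitons for KdV equation}, Int. Math. Res. Not. (2003), 735--753.

\bibitem{M} A.V. Mikhailov, \emph{Integrability of the two-dimensional Thirring model}, JETP Lett. \textbf{23} (1976), 320--323.

\bibitem{PG} D.E. Pelinovsky and R.H.J. Grimshaw, \emph{Structural transformation of eigenvalues for a perturbed algebraic soliton potential}, Phys. Lett. A \textbf{229} (1997), 165--172.

\bibitem{PS} D.E. Pelinovsky and A. Saalmann, \emph{Inverse scattering for the massive Thirring model}, in: Nonlinear Dispersive Partial Differential Equations and Inverse Scattering, Springer, 2019; arXiv:1801.00039.

\bibitem{PSh} D.E. Pelinovsky and Y. Shimabukuro, \emph{Orbital stability of Dirac solitons}, Lett. Math. Phys. \textbf{104} (2014), 21--41.

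\bibitem{Thirring} W. Thirring, \emph{A soluble relativistic field theory}, Ann. Physics \textbf{3} (1958), 91--112.

\bibitem{UD} J. Upsal and B. Deconinck, \emph{Real Lax spectrum implies spectral stability}, Stud. Appl. Math. \textbf{145} (2020), 765--790.

\bibitem{Y} P. Yuditskii, \emph{Killip--Simon problem and Jacobi flow on GMP matrices}, arXiv:1505.00972.

\bibitem{ZP} Z. Zhao and D.E. Pelinovsky, \emph{Algebraic dark solitons versus rogue waves in the massive Thirring model}, arXiv:2611.27045.

\end{thebibliography}

\end{document}
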